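\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathit{val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\dist}{\mathsf{dist}}

\title{Stochastic Processes with Fixed Stopping Time:\\ The Exact Complexity of Finite-Horizon Planning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite-horizon planning asks for the largest expected total reward in a Markov decision process (MDP) that is stopped after $T$ steps. Backward induction solves it in $T$ rounds, which is exponential in the length of $T$, and the complexity of comparing the optimal value with a threshold has remained open. We prove that this problem is EXPTIME-complete, even for one fixed MDP and threshold $1/2$, so that $T$ is the only input. We also determine the dependence on $T$. For every $\varepsilon>0$ there is an MDP for which no deterministic Turing machine solves the problem in time $O(T^{1-\varepsilon})$; this bound is unconditional. Conversely, the exact value of any MDP $\M$ can be computed with $\poly(|\M|)\cdot T^{1+\varepsilon}$ bit operations, whereas backward induction is quadratic in $T$. Finally, when only the expectation of the stopping time is fixed, we show that optimal pure strategies need infinite memory.
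\end{abstract}

\section{Introduction}

\noindent\emph{Planning with a stopping time.}
In a Markov decision process (MDP), a controller picks actions and chance picks successor states. In finite-horizon planning the process is stopped after $T$ steps, and the controller maximizes the expected sum of the rewards collected until then~\cite{Put94}. Chatterjee and Doyen~\cite{CD24} replaced the fixed stopping time by an adversarial random one with expectation $T$. They proved that for Markov chains the resulting threshold problem is inter-reducible with the Positivity problem. They contrasted this with a fixed stopping time, where backward induction computes the value. This paper determines how hard that basic case is.

\smallskip\noindent\emph{The cost of the horizon.}
Backward induction performs $T$ rounds, on numbers whose length grows linearly with $T$. Since $T$ is written with $\log T$ bits, the algorithm is exponential. Whether this can be avoided is a question that goes back to Papadimitriou and Tsitsiklis~\cite{PT87}. Balaji, Kiefer, Novotn\'y, P\'erez and Shirmohammadi~\cite{BKNPS19} proved that it is EXPTIME-complete to decide whether a given \emph{action} is optimal. They left open the standard decision problem, which asks whether some strategy achieves a given expected reward.

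\smallskip\noindent\emph{Example and motivation.}
Consider a device with a modest number of operating modes and a mission of $10^{12}$ clock ticks. We want to know whether some controller leaves the device operational at the end with probability above a required level. The model is small and the horizon is huge, so we would like to jump over the horizon. Without control this is possible: repeated squaring takes $O(\log T)$ matrix products, and the threshold problem lies in the counting hierarchy by~\cite{ABKM09}. Without chance, the problem is solvable in polynomial time~\cite{PT87}. With both, one may still hope for an algorithm whose dependence on $T$ is polylogarithmic, at the price of an arbitrary dependence on the model. We show that no such algorithm exists.

\smallskip\noindent\emph{Previous and our results.}
The known upper bound for the threshold problem is EXPTIME, and the reduction of~\cite{BKNPS19} for optimal actions uses MDPs that grow with the instance. Our results are as follows.
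\begin{itemize}
\item The threshold problem is EXPTIME-complete, which answers the question of~\cite{BKNPS19}. Hardness holds for a single MDP with weights in $\{-1,0,1\}$ and threshold $1/2$ (Corollary~\ref{cor:exp}).
\item For every $\varepsilon>0$, there is a single MDP for which the problem cannot be solved in time $O(T^{1-\varepsilon})$, without any complexity assumption (Corollary~\ref{cor:lower}).
\item For every $\varepsilon>0$, the exact value and an optimal strategy can be computed in time $\poly(|\M|)\cdot T^{1+\varepsilon}$ (Theorem~\ref{thm:upper}). Thus the exponent of $T$ in finite-horizon planning is exactly~$1$.
\item With expected stopping time, optimal pure strategies may need infinite memory, even if a memoryless randomized strategy is optimal (Proposition~\ref{pro:pure}). The memory requirement of pure strategies was left open in~\cite{CD24}.
\end{itemize}
Both lower bounds come from one theorem: up to a polynomial change of the horizon, every set of integers decidable in time polynomial in their magnitude is the set of horizons at which some MDP has value above $1/2$ (Theorem~\ref{thm:main}).

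\smallskip\noindent\emph{Comparison with related work.}
Backward induction has maxima and averages, but no subtraction. As in~\cite{BKNPS19}, we represent signed numbers relative to a common offset. The offset cancels when two optimal values are compared, which suffices for optimal actions. It does not cancel against a threshold. Every maximum adds to it an amount that depends on the data, and these amounts are far larger than the final answer. Our main idea is to use a memory in which the time when a bit will be read is known when it is written. The effect of the reading on the offset can then be computed, and subtracted, in advance.

Several ingredients are classical. Storing a word in the digits of a number and reading it with piecewise-linear functions is the technique of~\cite{SS95,KCG94}. Our simulation of tapes by nested windows follows~\cite{HS66,PF79}; see~\cite{Huh93} for a related trade-off for queue machines. The upper bound combines the recursion of fast gcd algorithms~\cite{Sch71} with the rounding method of Frank and Tardos~\cite{FT87}. Piribauer and Baier~\cite{PB24} obtain Positivity-hardness of threshold problems on weighted MDPs by encoding linear recurrences in differences of optimal values. Varonka and Watanabe~\cite{VW25} study when backward induction reaches a given vector.

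\begin{rem}
Our lower bounds concern exact comparison. The hard values differ from $1/2$ by $2^{-\Theta(T)}$, so the bounds do not apply to approximation, for which faster algorithms are known in the discounted case~\cite{Tse90}. They also say nothing about Markov chains or the Positivity problem.
\end{rem}

\section{Preliminaries}

An \emph{MDP} $\M=\langle V,A,P,v_0,w\rangle$ has a finite set $V$ of vertices, a finite nonempty set $A(v)$ of actions for each vertex $v$, a rational distribution $P(v,a)$ over $V$ for each $a\in A(v)$, an initial vertex $v_0$, and weights $w:V\to\mathbb{Q}$. Its size $|\M|$ is the length of its binary encoding. A \emph{strategy} maps each finite history to a distribution over the available actions. The \emph{value} at horizon $T$ is
\[
\val_T(\M)=\sup_\sigma\ \E^\sigma\Big[\sum_{i=0}^{T}w(v_i)\Big].
\]
Backward induction~\cite{Put94} gives $\val_T(\M)=U_T(v_0)$, where
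\begin{equation}\label{eq:bellman}
U_0=w,\qquad U_{t+1}(v)=w(v)+\max_{a\in A(v)}\sum_{v'}P(v,a)(v')\,U_t(v').
\end{equation}
An action that attains the maximum is optimal when $t+1$ steps remain.

\medskip\noindent\textbf{Exact value problem with fixed stopping time.}
Given an MDP $\M$, an integer $T$ in binary, and a rational $\theta$, decide whether $\val_T(\M)>\theta$.

\medskip
The problem is in EXPTIME by~\eqref{eq:bellman}. Running times refer to deterministic multi-tape Turing machines.

It is convenient to work with a \emph{terminal reward} $f:V\to[0,1]\cap\mathbb{Q}$ in place of weights. Define
\begin{equation}\label{eq:terminal}
F_0=f,\qquad F_{t+1}(v)=\max_{a\in A(v)}\sum_{v'}P(v,a)(v')\,F_t(v').
\end{equation}

\begin{lem}\label{lem:terminal}
From an MDP with a terminal reward, we can construct an MDP $\M'$ with weights in $\{-1,0,1\}$ such that $\val_T(\M')=F_T(v_0)$ for all $T\ge1$.
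\end{lem}

\begin{proof}
The vertices of $\M'$ are the triples $(v,i,j)\in V\times\{0,1\}^2$, with weight $j-i$. The initial vertex is $(v_0,0,0)$. From $(v,i,j)$, action $a$ draws $v'$ from $P(v,a)$, draws a bit $j'$ that is $1$ with probability $f(v')$, and moves to $(v',j,j')$. Induction on $t\geq 1$ gives $U_t(v,i,j)=F_t(v)-i$.
\end{proof}

The total reward in $\M'$ telescopes to the last bit drawn. Hence $\val_T(\M')$ is also the maximal probability of being in a target set at time $T$.

\section{Hardness of the Exact Value Problem}

Our main result says that backward induction on a fixed MDP can carry out any computation, with little loss of time.

\begin{thm}\label{thm:main}
Let $k\ge1$, and let $S$ be a set of positive integers such that $b\in S$ is decidable in time $O(b^k)$ on input $1^b$. There are an MDP $\M$ with weights in $\{-1,0,1\}$ and a polynomial $\tau$ of degree $k+4$, mapping positive integers to positive integers, such that for all large enough $b$,
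\[
\val_{\tau(b)}(\M)>\tfrac12\ \text{ if } b\in S,\qquad \val_{\tau(b)}(\M)<\tfrac12\ \text{ if } b\notin S.
\]
\end{thm}

Conversely, by~\eqref{eq:bellman}, every set described in this way is decidable in time polynomial in $b$. We first derive the two lower bounds. Since the value in Theorem~\ref{thm:main} never equals $1/2$, they hold for non-strict thresholds too. For a language $\mathcal{L}\subseteq\{0,1\}^*$, let $S_\mathcal{L}$ be the set of integers with binary expansion $1x$ for some $x\in\mathcal{L}$.

\begin{cor}\label{cor:exp}
There is an MDP $\M$ such that deciding $\val_T(\M)>1/2$, given $T$ in binary, is EXPTIME-complete. In particular, the exact value problem with fixed stopping time is EXPTIME-complete.
\end{cor}

\begin{proof}
By padding, there is an EXPTIME-complete language $\mathcal{L}$ decidable in time $2^{O(n)}$. Then $S_\mathcal{L}$ is decidable in time polynomial in $b$, and Theorem~\ref{thm:main} applies. Map $x$ to $\tau(b)$, where $b$ has binary expansion $1x$, and treat the finitely many short words by a table. This is a polynomial-time reduction.
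\end{proof}

\begin{cor}\label{cor:lower}
For every $0<\varepsilon<1$, there is an MDP $\M$ such that $\val_T(\M)>1/2$ cannot be decided in time $O(T^{1-\varepsilon})$.
\end{cor}

\begin{proof}
Fix an integer $k\ge5/\varepsilon$. By the time hierarchy theorem~\cite{HS66}, some language $\mathcal{L}$ is decidable in time $O(2^{kn})$ but not in time $O(2^{(k-1)n})$. Apply Theorem~\ref{thm:main} to $S_\mathcal{L}$. The reduction above maps words of length $n$ to horizons $T=O(2^{(k+4)n})$. Since $(k+4)(1-\varepsilon)\le k-1$, an algorithm with time $O(T^{1-\varepsilon})$ would decide $\mathcal{L}$ in time $O(2^{(k-1)n})$.
\end{proof}

\begin{rem}
Both corollaries have the following variants.
\begin{itemize}
\item \emph{Optimal actions.} Add an initial vertex that chooses between $\M$ and a gadget with expected total reward $1/2$. Deciding which choice is optimal is then equally hard, so the hardness of~\cite{BKNPS19} holds for a fixed MDP.
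\item \emph{Discounting.} Fix a rational discount factor $\lambda\in(0,1]$. In Lemma~\ref{lem:terminal}, draw $j'\in\{-1,1\}$ with mean $2f(v')-1$, and use the weight $j-i/\lambda$. The discounted value at horizon $T$ is $\lambda^T(2F_T(v_0)-1)$, so the bounds hold with threshold~$0$.
\end{itemize}
\end{rem}

We prove Theorem~\ref{thm:main} by two reductions, through an intermediate model of computation.

\subsection{Delay-line machines}

A \emph{delay-line machine} has a finite set $Q$ of control states, an initial state, a set of accepting states, and $m\geq 1$ \emph{lines}. A line is a first-in first-out queue of bits, and initially contains a single $0$. The machine has no input and runs forever.

In each step the machine removes the front bit of \emph{every} line. The control state and the removed bits form the current \emph{case} $\alpha\in Q\times\{0,1\}^m$. The case determines the next control state and, for each line, two bits $e(\alpha)$ and $\nu(\alpha)$. The machine appends $e(\alpha)$ to the line, followed by an extra $0$ if $\nu(\alpha)=1$. In the latter event we say that the line \emph{grows}. The machine \emph{accepts at time $s$} if its state after $s$ steps is accepting.

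A line never pauses. A bit $e(\alpha)$ appended to a line of length $L$ is therefore removed exactly $L$ steps later, whatever the machine does in between.

\subsection{Reduction of Turing machines to delay-line machines}

\begin{lem}\label{lem:tm}
For $S$ and $k$ as in Theorem~\ref{thm:main}, there are a delay-line machine and a polynomial $s$ of degree $k+4$ such that, for all large enough $b$, the machine accepts at time $s(b)$ if and only if $b\in S$.
\end{lem}

\begin{proof}
Let $r=k+2$. For large $b$, the Turing machine for $S$ halts within $b^{r-1}$ steps. We assume that it idles after halting. The delay-line machine works in phases $b=1,2,\dots$, and in phase $b$ it simulates $b^{r-1}$ steps on input $1^b$. The state of the Turing machine is kept in the control, and a control state is accepting if that state is accepting.

We use lines over finite alphabets, which are bundles of binary lines that grow together. Unless we say otherwise, a removed symbol is appended again. A line of length $L$ is then a circular memory, whose slot $i$ is at the front at the times congruent to $i$ modulo $L$. Here time is counted from the start of the phase.

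\smallskip\noindent\emph{Lines.} Let $\beta=b+1$. In phase $b$ there are:
\begin{itemize}
\item \emph{timers} of lengths $1,b,\dots,b^r$, and a \emph{master timer} of length $b^{r+1}$;
\item $r$ \emph{counters} of length $b$;
\item for each tape and each level $j=1,\dots,r$, a \emph{memory line} of length $L_j=2\beta^j$.
\end{itemize}
An idle timer contains only zeros. The control measures its length by appending a $1$, waiting for it to come out, and erasing it. By chaining such measurements, it can measure exactly $p(b)$ steps for any fixed polynomial $p$ of degree at most $r$ with nonnegative integer coefficients.

A counter is cleared in one timed revolution. It is incremented in one timed revolution by changing one $0$ to $1$, and the control sees at the same time whether a $0$ remains. This implements loops with $b$ iterations.

\smallskip\noindent\emph{Simulation.} A memory line of level $j$ stores a window of $L_j$ consecutive tape cells, with cell $i$ in slot $i\bmod L_j$. A slot holds a tape symbol, possibly a head mark, and possibly a window mark.

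We define a procedure $\Run(j)$ that simulates $b^{j-1}$ steps. It assumes that, for each tape, the line of level $j$ stores the window $[h-\beta^j,h+\beta^j)$, where $h$ is the head position at the time of the call, and has no window mark. On return, that line stores the same window with updated contents and head mark, and has no window mark.

$\Run(1)$ waits for each head mark and reads the scanned symbols. Then, for each tape, it waits for the head mark again and rewrites the symbol. To move the head right or left, it erases the mark and writes it $1$ or $L_1-1=2b+1$ steps later.

For $j\ge2$, $\Run(j)$ repeats the following $b$ times, using the $j$-th counter.
\begin{enumerate}
\item For each tape, wait for the head mark on level $j$, say at cell $h'$. Wait $L_j-\beta^{j-1}=(2b+1)\beta^{j-1}$ further steps, so that cell $h'-\beta^{j-1}$ is at the front, and put a window mark on it. During $L_{j-1}$ steps, starting with this one, copy the front symbols of level $j$ to level $j-1$, omitting the window mark.
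\item Call $\Run(j-1)$.
\item For each tape, wait for the window mark on level $j$. During $L_{j-1}$ steps, starting with this one, copy the front symbols of level $j-1$ to level $j$. This erases the window mark.
\end{enumerate}
All lines advance at the same speed and $L_{j-1}$ divides $L_j$, so both copies put every cell in its correct slot. The smaller window lies inside the larger one, because $|h'-h|+\beta^{j-1}\le b^{j-1}+\beta^{j-1}\le\beta^j$. The procedure is therefore correct, by induction on $j$.

The recursion depth is constant, so the return addresses fit in the control. No timer measurement spans a recursive call. The duration $t_j$ of $\Run(j)$ satisfies $t_1=O(b)$ and $t_j\le b\,(t_{j-1}+O(b^j))$, hence $t_r=O(b^{r+1})$.

\smallskip\noindent\emph{Phases.} Phase $b$ first clears the lines of level $r$, writes $1^b$ and the head marks, and calls $\Run(r)$. This takes fewer than $Cb^{r+1}$ steps for a suitable integer $C$ and all $b\ge1$. Using the master timer, which runs concurrently, we pad this part to exactly $Cb^{r+1}$ steps.

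The phase then adjusts the lengths for $b+1$. Every line has length $p(b)$ for a polynomial $p$ with nonnegative integer coefficients, and must grow during $p(b+1)-p(b)$ steps. This difference has nonnegative coefficients and smaller degree than $p$. We treat the lines one at a time by decreasing degree, so the timers that measure the difference still have their old lengths.

A constant number $s_0$ of initial steps sets up the lengths for $b=1$. The padded part of phase $b$ thus ends at time
\[
s(b)=s_0+\sum_{i=1}^{b}C\,i^{r+1}+\sum_{\text{lines}}\big(p(b)-p(1)\big),
\]
which is a polynomial of degree $r+2=k+4$. At that time the control holds the state of the Turing machine after $b^{r-1}$ steps on input $1^b$.
\end{proof}

\subsection{Reduction of delay-line machines to MDPs}

\begin{lem}\label{lem:mdp}
For every delay-line machine there is an MDP with a terminal reward such that, for all $s\ge0$, we have $F_{2s}(v_0)>1/2$ if the machine accepts at time $s$, and $F_{2s}(v_0)<1/2$ otherwise.
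\end{lem}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:tm}, \ref{lem:mdp} and~\ref{lem:terminal}, with $\tau=2s$. To prove Lemma~\ref{lem:mdp}, we first describe a class of maps that one round of backward induction can implement. We then write a machine step as two such maps, and finally compute the offset.

\smallskip\noindent\emph{Layers.}
A function $\mathbb{R}^n\to\mathbb{R}$ is \emph{$K$-admissible} if it is the maximum of finitely many linear forms $\ell$ with rational coefficients and $\|\ell\|_1\le K$. If each $f_i$ is $K_i$-admissible and the $a_i\ge0$ are rational, then $\sum_i a_if_i$ is $(\sum_i a_iK_i)$-admissible.

A \emph{$K$-layer} consists of a map $\varphi:\mathbb{R}^n\to\mathbb{R}^{n'}$ and a \emph{cost} $c:\mathbb{R}^n\to\mathbb{R}$, such that $c+\varphi_i$ and $c-\varphi_i$ are $K$-admissible for every $i$. We call the coordinates \emph{registers}. Each register is represented by two vertices, labelled $+$ and $-$.

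\begin{lem}\label{lem:layer}
Given a $K$-layer with $K$ a positive integer, we can define actions leading from the vertices $(i,\pm)$ of the output registers to the vertices $(j,\pm)$ of the input registers, with the following property. Suppose the input vertices have values $\frac12+\eta(\omega\pm z_j)$, where $\eta>0$, $\omega\in\mathbb{R}$ and $z\in\mathbb{R}^n$. Then one round of~\eqref{eq:terminal} gives the output vertices the values
\[
\frac12+\frac{\eta}{K}\big(\omega'\pm\varphi_i(z)\big),\qquad\text{where }\ \omega'=K\omega+c(z).
\]
\end{lem}

\begin{proof}
Give $(i,\pm)$ one action for each linear form $\ell$ in the maximum that defines $c\pm\varphi_i$. The action moves to $(j,\operatorname{sign}\ell_j)$ with probability $|\ell_j|/K$, and splits the remaining probability equally between $(1,+)$ and $(1,-)$. Its expected value is $\frac12+\eta(\omega+\ell(z)/K)$. Take the maximum over $\ell$.
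\end{proof}

We call $\omega$ the \emph{offset}. It is multiplied by $K$ in each round, so it stays bounded only if the costs cancel exactly.

\smallskip\noindent\emph{Encoding of configurations.}
Let $R\ge4$ and $K\ge\max(4R^2,16m)$ be integers, where $R$ is fixed below in terms of the machine. Put
\[
B=R^2,\qquad \gamma=K^{-2}.
\]
We use a constant register $\iota=1$. For each $q\in Q$, a register $\chi_q$ is $1$ if $q$ is the current state and $0$ otherwise. A register $o$ is $1$ if the current state is accepting and $-1$ otherwise. To a line with contents $d_0d_1\cdots d_{L-1}$, where $d_0$ is the front, we associate
\[
d=d_0,\qquad x=\sum_{n=0}^{L-1}d_nB^{-n},\qquad \kappa=B^{1-L},\qquad g=B\gamma^L,\qquad y=\sum_{n=0}^{L-1}d_n\gamma^nB^{n+1-L},
\]
and $\bar y=(R/K)\,y$. A configuration is \emph{encoded} by the registers $\iota,o,(\chi_q)_q$ and, for each line, $x,\kappa,g,\bar y$. We omit the index of the line throughout.

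We have $0\le x-d\le1/(B-1)$ and $\kappa,g,y\in[0,1]$. For $y$, note that $y=d$ if $L=1$, and $y\le\kappa/(1-\gamma B)\le2/B$ if $L\ge2$.

Suppose a step removes $d$, appends $e$, and appends an extra $0$ if $\nu=1$. Shifting the index of summation gives the new values
\begin{equation}\label{eq:update}
x'=B(x-d)+e\kappa,\qquad \kappa'=B^{-\nu}\kappa,\qquad g'=\gamma^\nu g,\qquad y'=\frac{B^{-\nu}}{\gamma B}\,(y-d\kappa+eg).
\end{equation}
The registers $x$ and $\kappa$ implement the queue. The registers $g$ and $y$ serve only to control the offset.

\smallskip\noindent\emph{The read layer.}
For each line let
\[
h_1=\max(0,2x-\iota),\qquad h_2=\max(0,2x-2\iota).
\]
The read layer copies $\iota$, the $\chi_q$, and all $x,\kappa,g$. For each line it also outputs $y=(K/R)\,\bar y$ and $d=h_1-h_2$. Its cost is
\[
c_{\rm read}=\sum_{\text{lines}}H,\qquad H=h_1+h_2.
\]
Adding or subtracting an output leaves the coefficients of all $h_1,h_2$ nonnegative. The result is $(8m+K/R)$-admissible, so this is a $K$-layer.

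On an encoded configuration, $h_1=h_2=0$ if the front bit is $0$, while $h_1=2x-1$ and $h_2=2x-2$ if it is $1$. Hence the output $d$ is the front bit, and
\begin{equation}\label{eq:H}
H=d\,\big(1+4(x-d)\big).
\end{equation}

\smallskip\noindent\emph{The write layer.}
For a case $\alpha$ with control state $q$, write $d(\alpha)$ for its bit on a given line, and define the linear form
\[
\dist_\alpha=(\iota-\chi_q)+\sum_{\text{lines with }d(\alpha)=0}d\ +\sum_{\text{lines with }d(\alpha)=1}(\iota-d).
\]
Let $Z$ consist of $\iota$ and the registers $\kappa,g,y$ of all lines. For $z\in Z$ define the \emph{gate}
\[
[z]_\alpha=\max(0,\ z-\dist_\alpha),
\]
which is $(2m+3)$-admissible. When the read layer has been applied to an encoded configuration, $\dist_\alpha$ is $0$ for the current case and at least $1$ for every other case. Since $z\in[0,1]$, we then have
\begin{equation}\label{eq:gate}
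[z]_\alpha=z\ \text{ for the current case},\qquad [z]_\alpha=0\ \text{ for all other cases}.
\end{equation}

The write layer copies $\iota$. It outputs $\chi'_q$ as the sum of the $[\iota]_\alpha$ over the cases with next state $q$. It outputs $o'=\sum_\alpha\pm[\iota]_\alpha$, with sign $+$ when the next state is accepting. For each line it outputs
\begin{align*}
x'&=B(x-d)+\sum_\alpha e(\alpha)[\kappa]_\alpha,\qquad
\kappa'=\sum_\alpha B^{-\nu(\alpha)}[\kappa]_\alpha,\qquad
g'=\sum_\alpha\gamma^{\nu(\alpha)}[g]_\alpha,\\
\bar y'&=\frac KR\sum_\alpha B^{-\nu(\alpha)}\big([y]_\alpha-d(\alpha)[\kappa]_\alpha+e(\alpha)[g]_\alpha\big).
\end{align*}
We have $1/(\gamma B)=(K/R)^2$. By~\eqref{eq:update} and~\eqref{eq:gate}, the two layers together map the encoding of a configuration to the encoding of its successor.

Define the \emph{prepayment} of a line, and the cost of the layer, by
\begin{align*}
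\pi&=\frac1B\sum_\alpha e(\alpha)\big([g]_\alpha+4[y]_\alpha-4d(\alpha)[\kappa]_\alpha\big),\\
c_{\rm write}&=\frac{2K}{R}\sum_{z\in Z}\Big(\sum_\alpha[z]_\alpha-z\Big)-K\sum_{\text{lines}}\pi .
\end{align*}
By~\eqref{eq:gate}, the first term of $c_{\rm write}$ vanishes along the run. Its purpose is to make the layer admissible, which we now check.

In any output, a gate has a coefficient of absolute value at most $K/R$. In $K\sum\pi$ it has a coefficient of absolute value at most $4K/B\le K/R$. So after adding an output to $c_{\rm write}$, or subtracting it, every gate has a coefficient in $[0,4K/R]$. The remaining linear part has norm at most $(3m+1)\,2K/R+2B$. There are $(3m+1)|Q|2^m$ gates, so the result is $(\Gamma K/R+2R^2)$-admissible, where
\[
\Gamma=(3m+1)\big(4|Q|2^m(2m+3)+2\big).
\]
The number $\Gamma$ depends only on the machine. We fix $R=2\Gamma$. As $K\ge4R^2$, the write layer is a $K$-layer.

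\smallskip\noindent\emph{Reduction.}
The MDP has two vertices for each output register of each layer, with the actions given by Lemma~\ref{lem:layer}. The inputs of each layer are the outputs of the other one. Let $z(s)$ be the encoding of the configuration after $s$ steps. All entries of $z(0)$ lie in $[-1,1]$. We give the output vertices of the write layer the terminal rewards $f(i,\pm)=(1\pm z_i(0))/2$, and all other vertices the terminal reward $1/2$. The initial vertex is $v_0=(o,+)$.

Applying Lemma~\ref{lem:layer} twice per machine step, we obtain for the output vertices of the write layer
\begin{equation}\label{eq:value}
F_{2s}(i,\pm)=\frac12+\frac{\omega_s\pm z_i(s)}{2K^{2s}},
\end{equation}
where
\begin{equation}\label{eq:offset}
\omega_0=0,\qquad \omega_{s+1}=K^2\omega_s+K\sum_{\text{lines}}(H-\pi),
\end{equation}
and $H$ and $\pi$ are evaluated in the step from $z(s)$ to $z(s+1)$.

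\smallskip\noindent\emph{Correctness of the reduction.}
Define the \emph{debt} of a line with contents $d_0\cdots d_{L-1}$ by
\[
D=\sum_{n=0}^{L-1}\gamma^nd_n\Big(1+4\sum_{j=n+1}^{L-1}d_jB^{n-j}\Big).
\]
This is the discounted cost of reading the present contents to the end. Since $B\ge16$, we have $0\le D\le2$. By~\eqref{eq:H}, the term with $n=0$ equals $H$.

Let $D'$ be the debt after a step that appends $d_L=e$. An extra $0$ contributes nothing to $D'$. Separating the terms that contain $d_L$, we get
\begin{align*}
\gamma D'&=\sum_{n=1}^{L}\gamma^nd_n\Big(1+4\sum_{j=n+1}^{L}d_jB^{n-j}\Big)\\
&=D-H+e\Big(\gamma^L+4\sum_{n=1}^{L-1}d_n\gamma^nB^{n-L}\Big)\\
&=D-H+\frac eB\big(g+4(y-d\kappa)\big)\ =\ D-H+\pi .
\end{align*}

We claim that for all $s$, with the debts evaluated after $s$ steps,
\[
\omega_s=-\frac1K\sum_{\text{lines}}D .
\]
Both sides are $0$ initially. If the claim holds for $s$, then~\eqref{eq:offset} gives
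\[
\omega_{s+1}=-K\sum_{\text{lines}}(D-H+\pi)=-K\gamma\sum_{\text{lines}}D'=-\frac1K\sum_{\text{lines}}D'.
\]
Therefore $|\omega_s|\le2m/K<1$. By~\eqref{eq:value}, $F_{2s}(v_0)-1/2$ has the sign of the register $o\in\{-1,1\}$ after $s$ steps. This proves Lemma~\ref{lem:mdp}, and with it Theorem~\ref{thm:main}.\qed

\section{Computation of the Optimal Value}

The numbers $U_t(v)$ can have $\Theta(t)$ bits, so backward induction takes time quadratic in $T$. Truncating them is not safe, since a comparison may depend on the last bit. We nevertheless obtain an almost linear algorithm, which matches Corollary~\ref{cor:lower}.

\begin{thm}\label{thm:upper}
For every $\varepsilon>0$, there is an algorithm that, given $\M$ and $T\geq 1$, computes $\val_T(\M)$ exactly in time $\poly(|\M|)\cdot T^{1+\varepsilon}$. It also outputs an optimal action for every vertex and every number of remaining steps up to $T$.
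\end{thm}

Call $x,\bar x\in\mathbb{Z}^n$ \emph{$N$-equivalent} if $\ell(x)$ and $\ell(\bar x)$ have the same sign, in $\{-1,0,1\}$, for every integer linear form $\ell$ with $\|\ell\|_1\le N$. The next lemma is the rounding theorem of Frank and Tardos~\cite{FT87}, with a running time that comes from fast lattice reduction. We prove it in Appendix~\ref{app}.

\begin{lem}\label{lem:FT}
Let $\varepsilon>0$. Given an integer $N\ge2$ and $x\in\mathbb{Z}^n$ with entries of at most $b$ bits, we can compute an $N$-equivalent vector with entries of $\poly(n)\cdot\log N$ bits, in time $\poly(n)\cdot(b+\log N)^{1+\varepsilon}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Delta$ be a common denominator of the weights and probabilities, and let $n=|V|+1$. The vectors $x_t=\Delta^{t+1}(U_t,1)$ lie in $\mathbb{Z}^n$. By~\eqref{eq:bellman} they satisfy $x_{t+1}=\Phi(x_t)$, where each coordinate of $\Phi$ is a maximum of integer linear forms. These forms have norm at most some $C\geq 2$ with $\log C\le\poly(|\M|)$. We break ties by a fixed order on the actions.

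For $x\in\mathbb{Z}^n$, each application of $\Phi$ selects one form per coordinate, and hence a matrix. Let $\Pi_k(x)$ be the product of the matrices selected in $k$ applications starting from $x$, so that $\Phi^k(x)=\Pi_k(x)\,x$. Its rows have norm at most $C^k$.

Every comparison made during these $k$ applications tests the sign of $\ell(x)$ for an integer form $\ell$ that has norm at most $2C^k$ and is determined by the earlier selections. By induction on the applications, two $2C^k$-equivalent vectors lead to the same selections, and to the same matrix $\Pi_k$.

We compute $\Pi_k(x)$ recursively. For $k=1$ we compare the forms directly and output the selected actions. For $k\ge2$:
\begin{enumerate}
\item compute a $2C^k$-equivalent vector $\bar x$ by Lemma~\ref{lem:FT};
\item compute $\Pi'=\Pi_{\lfloor k/2\rfloor}(\bar x)$;
\item compute $\Pi''=\Pi_{\lceil k/2\rceil}(\Pi'\bar x)$, and return $\Pi''\Pi'$.
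\end{enumerate}
The result is $\Pi_k(\bar x)=\Pi_k(x)$, and the actions output are those selected from $x$.

The entries of $\bar x$ and $\Pi'\bar x$ have $\poly(|\M|)\cdot k$ bits, regardless of the size of $x$. So every call with parameter $k$ receives a vector with entries of $\poly(|\M|)\cdot k$ bits. With fast integer multiplication, it costs $\poly(|\M|)\cdot k^{1+\varepsilon}$ apart from its recursive calls. Summing over the recursion tree for $\Pi_T(x_0)$ gives the stated bound. Finally, $\val_T(\M)$ is the coordinate $v_0$ of $\Pi_T(x_0)\,x_0$, divided by $\Delta^{T+1}$.
\end{proof}

\section{Expected Stopping Time: Pure Strategies Need Infinite Memory}

With a fixed stopping time, a pure strategy with a counter up to $T$ is optimal. In the model of~\cite{CD24}, a strategy $\sigma$ is instead evaluated by
\[
\inf_\delta\ \sum_{t\ge0}\delta(t)\,u_t,\qquad u_t=\E^\sigma\Big[\sum_{i=0}^tw(v_i)\Big],
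\]
where $\delta$ ranges over the distributions on $\mathbb{N}$ with expectation $T$. That paper shows that optimal randomized strategies need infinite memory and that pure strategies need some memory, and asks how much. We answer this with an example that uses weighted cycles as in~\cite{CD24}, and the aperiodicity of expansions in a rational base as in~\cite{BHO15}.

\begin{prop}\label{pro:pure}
There is an MDP in which, for expected stopping time $1$, some pure strategy and some memoryless randomized strategy are optimal, but no finite-memory pure strategy is.
\end{prop}

\begin{proof}
The initial vertex has weight $0$ and leads to $c_1$. There is a path $c_1c_2c_3$ with weights $1,0,-1$. There are two deterministic cycles, $p_1p_2p_3$ with weights $1,-2,1$ and $n_1n_2n_3$ with weights $-1,2,-1$. The only choice is in $c_3$, between the actions $+1$ and $-1$. Both return to $c_1$ with probability $2/3$. With probability $1/3$, action $+1$ moves to $p_1$ and action $-1$ moves to $n_1$.

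At time $3k+1$ the probability of $c_1$ is $m_k=(2/3)^k$. Let $m_kz_k$ be the probability of $p_1$ minus that of $n_1$ at this time. Then
\[
u_{3k}=0,\qquad u_{3k+1}=m_k(1+z_k),\qquad u_{3k+2}=m_k(1-z_k).
\]
For every $t\ge1$, some distribution on $\{0,t\}$ has expectation $1$ and yields $u_t/t$. Hence every strategy has value at most $0$, with equality if and only if $|z_k|\le1$ for all $k$. Tossing a fair coin in $c_3$ gives $z_k=0$ and is optimal.

At each time at most one history ends in $c_3$. A pure strategy is therefore a sequence of actions $a_k\in\{-1,1\}$, and
\[
z_0=0,\qquad z_{k+1}=(3z_k+a_k)/2.
\]
Choosing $a_k=-1$ exactly when $z_k\ge0$ keeps $|z_k|\le1$, so this pure strategy is optimal.

For any pure strategy, $z_k$ has denominator exactly $2^k$, so the $z_k$ are distinct. If the strategy has finite memory, then $(a_k)$ is eventually periodic, say with period $j$. From some point on, the nonzero difference $z_{k+j}-z_k$ is multiplied by $3/2$ whenever $k$ increases by one. Thus $(z_k)$ is unbounded, and the strategy is not optimal.
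\end{proof}

\section{Conclusion}

We showed that the threshold problem for finite-horizon MDPs is EXPTIME-complete, already for a fixed MDP, and that its time complexity has exponent exactly $1$ in the horizon. An exact algorithm can avoid the quadratic cost of backward induction, but it cannot jump over the horizon.

Some questions remain. Our hard MDPs are large, and we do not know the least number of vertices for which the problem is EXPTIME-hard. The MDP in Corollary~\ref{cor:lower} depends on $\varepsilon$, and it is open whether one MDP requires time $T^{1-o(1)}$. The tight exponent refers to multi-tape Turing machines. For random-access machines with logarithmic cost, the quadratic simulation of~\cite{CR73} only gives the lower bound $T^{1/2-\varepsilon}$.

\appendix
\section{Sign-Preserving Rounding}\label{app}

We prove Lemma~\ref{lem:FT}, following the argument of~\cite{FT87}. We use the following result of~\cite{NSV11}. There is an absolute integer constant $c$ such that, for every $\varepsilon>0$, given a basis of a full-rank lattice in $\mathbb{Z}^d$ with $b$-bit entries, one can find in time $\poly(d)\cdot b^{1+\varepsilon}$ a nonzero lattice vector at most $2^{cd}$ times longer than a shortest one.

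We proceed by induction on the number of nonzero entries of $x$. If $x=0$, we return $0$. Otherwise let
\[
h=\|x\|_\infty,\qquad \rho=(n+1)\,2^{c(n+1)},\qquad J=2\rho N,
\]
and consider the lattice of all vectors
\[
\big(qh,\ J^{n+1}(qx-hp)\big),\qquad q\in\mathbb{Z},\ p\in\mathbb{Z}^n.
\]
By Dirichlet's theorem, some $q$ and $p$ satisfy $1\le q\le J^n$ and $\|qx-hp\|_\infty\le h/J$. The corresponding lattice vector has length at most $(n+1)hJ^n$. The algorithm of~\cite{NSV11} therefore finds $(q,p)\ne0$ such that $x'=qx-hp$ satisfies
\[
|q|\le\rho J^n,\qquad \|x'\|_\infty\le\frac{\rho h}{J}=\frac{h}{2N}.
\]
If $q=0$, the second inequality forces $p=0$. So $q\neq0$, and we may assume $q>0$. It also follows that $\|p\|_\infty\le q$.

If $x_i\in\{0,h,-h\}$, then $x'_i$ is a multiple of $h$ of absolute value less than $h$, hence $0$. Thus $x'$ has fewer nonzero entries than $x$, and $\|x'\|_\infty\le\|x\|_\infty$. By induction we compute a vector $\bar x'$ that is $N$-equivalent to $x'$, and we return
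\[
\bar x=\big(N\|\bar x'\|_\infty+1\big)\,p+\bar x'.
\]

Let $\ell$ be an integer form with $\|\ell\|_1\le N$. Then $q\,\ell(x)=h\,\ell(p)+\ell(x')$ and $|\ell(x')|\le h/2$. If $\ell(p)\ne0$, then $\ell(x)$ and $\ell(\bar x)$ both have the sign of $\ell(p)$. If $\ell(p)=0$, they have the signs of $\ell(x')$ and $\ell(\bar x')$, which agree. Hence $\bar x$ is $N$-equivalent to $x$.

There are at most $n$ rounds. Each adds $O(n(n+\log N))$ bits to the entries of the result, and reduces one lattice of dimension $n+1$ whose basis has entries of $O(b+n(n+\log N))$ bits. This gives the stated bounds.\qed

\end{document}
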